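# Covariance and Its Breakdown in the Complete Wetting of Sculptured Substrates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective interface model for complete wetting of periodically sculptured substrates by fluids with dispersion forces is solved asymptotically, with controlled errors, from the end of cavity filling to bulk coexistence. For filled grooves and pits of radius $R$ we derive three terms of the interfacial height. The covariance between the two geometries holds at orders $R$ and $R^0$ and is violated, with a definite sign, at order $R^{-2/3}$. Closer to coexistence the film at the rim grows as the inverse undersaturation. For general patterns of period $P$, one formula gives the film to molecular accuracy at all undersaturations up to the order $P^{-3/2}$. It yields the exact range of the effective planar regime, which does not require vertical walls.

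---

A pattern of small cavities changes the amount of liquid that a solid adsorbs from an undersaturated vapor. X-ray scattering has resolved this effect for nanoscale pits [1] and grooves [2], and theory shows that geometry can even alter the wetting exponents [3]. Interpreting such isotherms requires knowing which features of a pattern matter at a given undersaturation $\Delta\mu$.

Rascón and Parry [4] found that the midpoint interfacial height in a cone asymptotically equals that in a wedge at half the undersaturation. Tasinkevych and Dietrich [5,6] observed the same covariance numerically for filled pits and grooves. They described this post-filling regime by a scaling variable $\Delta\mu R^{1+\delta}$ with a fitted $\delta\approx0.035$. Below a crossover value $\Delta\mu^e_\pi$ they obtained the effective planar law $l=\Phi^{1/3}l_\pi$, where $l_\pi$ is the planar film thickness and $\Phi$ is the solid fraction of the top plane. They saw this law for vertical walls but not for parabolic ones.

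Several ingredients of an analytic theory are known. A geometric construction gives a circular meniscus pinned at the rim [3,7]. At an isolated edge, small-slope theory with a local potential gives a film thickness inversely proportional to the tilt angle [8], with a correction $\sim\Delta\mu^{2/3}$ [9]. Weak corrugations shorter than the healing length are damped [10]. A film on a stripe grows as the square root of its width [11], and depinning from narrow grooves has been studied by density functional theory [12]. To our knowledge, neither the accuracy of the post-filling covariance nor the nonlinear crossover that ends it has been determined.

Here we determine both for the model of Ref. [5], keeping the full curvature and the nonlocal substrate potential. The solid fills $z<-d(\mathbf x)$, with $d$ periodic and $0\le d\le D$. Its flat top $S=\{d=0\}$ has area fraction $0<\Phi<1$. We write $\kappa=\Delta\rho\Delta\mu/\sigma_{lg}$, where $\Delta\rho$ and $\sigma_{lg}$ are the liquid-gas density difference and surface tension. A molecular length $a$ is defined by $l_\pi\simeq(a^2/\kappa)^{1/3}$. The limits $R,P\to\infty$ magnify a pattern of fixed shape.

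Consider first grooves ($n=1$) or round pits ($n=2$) with spacing $P>2R$ and a common cross section $d(r)$, where $r<R$ is the distance from the midplane or axis. Near the rim, let the wall be a $C^2$ curve that meets the top plane at an angle $\alpha\in(0,\pi/2]$. Put
$$
\sin\theta=\kappa R/n,\qquad U_\theta(r)=R\cot\theta-\sqrt{R^2/\sin^2\theta-r^2}. \tag{1}
$$
We call $\theta\in(0,\alpha)$ *admissible* if the arc $U_\theta$ touches the solid only at the rim. This means $\tan(\theta/2)<\min(1,D/R)$ for rectangular cross sections and $\tan\theta<2D/R$ for parabolic ones. For fixed admissible $\theta$ and fixed $r/R<1$ we prove
$$
l(\mathbf x)=U_\theta(r)+aB_0-\tfrac32\,aB_1(\kappa a)^{2/3}+o(R^{-2/3}). \tag{2}
$$
The numbers $B_0$ and $B_1>0$, constructed below, depend only on $\theta$, $\alpha$, and the interaction. They do not depend on $n$, on the lattice, or on the rest of the cross section. Hence $\delta=0$ asymptotically, the midpoint scaling function is $-\tan(\theta/2)$, and the midpoint heights of pits and grooves obey
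$$
l_p^{(0)}(\Delta\mu)-l_g^{(0)}(\Delta\mu/2)=-\tfrac32\,(2^{2/3}-1)\,aB_1\Big(\frac{a\sin\theta}{R}\Big)^{2/3}+o(R^{-2/3}). \tag{3}
$$
Each height is of order $R$, yet their difference tends to zero. The covariance is nevertheless not exact, since the meniscus in a large pit is always the lower one.

If $\theta\to0$ with $\theta^2R/a\to\infty$, we obtain, uniformly for $r\le R$,
$$
l(\mathbf x)=U_\theta(r)+\frac a\theta\,[1+o(1)]. \tag{4}
$$
The film at the rim thus grows as $na/(\kappa R)\propto\Delta\mu^{-1}$. We also show that $B_0\simeq\theta^{-1}$ and $B_1\simeq\theta^{-3}$ as $\theta\to0$, for every $\alpha$.

At still smaller undersaturation no symmetry is needed. Let $S$ have a smooth boundary, and let $d(\mathbf x)\ge c\,\mathrm{dist}(\mathbf x,S)$ for some $c>0$. This includes noncircular pits and arrays of posts. Let $\chi$ be the indicator function of $S$. On the unit cell of the variable $\mathbf x/P$, let $u_\lambda$ be the periodic solution, positive on $S$, of
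$$
-\nabla^2u+\lambda=\chi\,u^{-3},\qquad \lambda=\kappa P^{3/2}a^{-1/2}. \tag{5}
$$
Let $\ell$ be the height of a flat film in the laterally averaged potential, given by Eq. (12) below. For any $\lambda_0$ and large $P$,
$$
l(\mathbf x)=\ell+\sqrt{aP}\,\big[u_\lambda(\mathbf x/P)-(\Phi/\lambda)^{1/3}\big]+O(a\lambda^{2/3}), \tag{6}
$$
uniformly in $\mathbf x$, in $P$, and in $0<\lambda\le\lambda_0$. This formula covers the crossover, the effective planar regime, and the planar regime. It implies that, as $P\to\infty$ and $\kappa\to0$, the ratio $l/(\Phi^{1/3}l_\pi)$ tends uniformly to 1 *if and only if*
$$
a^2P^{-3}\ll\kappa\ll a^{1/2}P^{-3/2}. \tag{7}
$$
Thus $\Delta\mu^e_\pi\sim P^{-3/2}$, and large parabolic cavities do have an effective planar regime.

Our starting point is the mean-field functional of Ref. [5],
$$
H[l]=\sigma_{lg}\int d^2x\,\Big[\sqrt{1+(\nabla l)^2}+\kappa l+\int_l^\infty\Pi(\mathbf x,z)\,dz\Big]. \tag{8}
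$$
Here $\Pi$ is the field of the solid, where the field of any body $V$ is
$$
\Pi_V(\mathbf r)=\frac{6a^2}{\pi}\int_V\frac{d^3r'}{(\sigma^2+|\mathbf r-\mathbf r'|^2)^3},\qquad \sigma>0. \tag{9}
$$
In terms of the Hamaker constant of Ref. [5], $a^2=\pi A/(6\sigma_{lg})$. The equilibrium profile solves
$$
N[l]\equiv-\nabla\cdot\frac{\nabla l}{\sqrt{1+(\nabla l)^2}}+\kappa-\Pi(\mathbf x,l)=0. \tag{10}
$$
We impose no constraint on $l$. A solution that stays outside the solid is also the minimizer for a hard wall. This is the case in Eqs. (4) and (6), and in Eq. (2) at least for small $\theta$.

From now on $a=1$. Positive constants $c,C$ may change from line to line but do not depend on the size of the pattern. We write $f\asymp g$ if $cg\le f\le Cg$. Equation (9) gives
$$
|\nabla^j\Pi_V(\mathbf r)|\le C\,[1+\mathrm{dist}(\mathbf r,V)]^{-3-j}. \tag{11}
$$
The half space has the field $\Pi_\pi(z)=z^{-3}+O(z^{-5})$, and $\Pi_\pi(l_\pi)=\kappa$. We set $w(z)=\int_z^\infty\Pi_\pi\simeq1/(2z^2)$. Let $\Phi(\zeta)\ge\Phi$ be the solid fraction at depth $\zeta$, and let $\langle\cdot\rangle$ denote the lateral average. Then $\ell$ is defined by
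$$
\langle\Pi(\mathbf x,\ell)\rangle=3\int_0^\infty\frac{\Phi(\zeta)\,d\zeta}{[\sigma^2+(\ell+\zeta)^2]^2}=\kappa. \tag{12}
$$

All proofs use the standard method of barriers. Since the solid has no overhangs, $\partial_z\Pi<0$, and $H$ is strictly convex. A periodic Lipschitz function $g$ with $N[g]\ge0$ in the weak sense is an *upper barrier*. Testing $N[l]-N[g]\le0$ with $\max(l-g,0)$ shows that $l\le g$. Likewise, a *lower barrier*, $N[g]\le0$, lies below $l$.

The constants $l_\pi$ and $l_\pi-D$ are barriers. Differentiating Eq. (10) at an extremum of a directional derivative of $l$ gives $|\nabla l|\le\max|\nabla_{\mathbf x}\Pi/\partial_z\Pi|$, the maximum being taken between these two heights. The continuity method [13] then yields a unique smooth solution. It decreases with $\kappa$ by comparison, and it is smooth in $\kappa$ because the linearized operator is invertible. Filling is therefore continuous for every pattern in this model.

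To construct $B_0$ and $B_1$, we put $t=r-R$ and replace the solid by the wedge $z<0$, $z\cos\alpha<t\sin\alpha$. Its field $\Pi_w$ increases with $t$ and decreases with $z$. The field $Q_w=\Pi_\pi-\Pi_w>0$ of the missing solid is $O(t^{-3})$ as $t\to+\infty$. With $\phi$ the inclination of the interface, consider
$$
Y'=\tan\phi,\qquad(\sin\phi)'=-\Pi_w(t,Y), \tag{13}
$$
where $\phi\to\theta$ and $Y-t\tan\theta\to b$ as $t\to-\infty$. Near this asymptote $\Pi_w=O(|t|^{-3})$ and $\partial_z\Pi_w=O(t^{-4})$. The integrated equations are therefore a contraction for large negative $t$, with a unique solution that is smooth in $b$. We follow this solution while $\phi>0$. The quantity $E_w=1-\cos\phi-w(Y)$ increases along it, because $dE_w/dY=Q_w$.

The values of $b$ for which $\phi$ vanishes at finite $t$ form an open set. It contains all sufficiently negative $b$, because then $Y\le0$, and so $\Pi_w\ge\Pi_w(0,0)$, for $0\le t\le|b|\cot\theta$. The values for which $\phi(\infty)>0$ are those for which $E_w$ becomes positive, and they form a disjoint open set. It contains all large $b$, because Eq. (11) gives $\phi(0)\to\theta$ and $Y(0)\to\infty$ as $b\to\infty$. Some value $b=B_0$ lies in neither set, and its solution has $\phi\searrow0$ as $t\to\infty$.

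The derivatives $y=\partial_bY$ and $s=\partial_b\sin\phi$ obey $y'=s/\cos^3\phi$ and $s'=-y\,\partial_z\Pi_w$, starting from $y=1$, $s=0$. Both are positive and increasing, so $B_0$ is unique.

We label the solution with $b=B_0$ by the index 0. It is unbounded, since otherwise $\Pi_w$ would have a positive limit. Hence $E_0\nearrow0$, which gives $Y'\le C/Y$ and $t\ge cY^2$ at large $t$. Then $Q_w=O(Y^{-6})$. As functions of the height $z=Y$, we find
$$
E_0=O(z^{-5}),\qquad\phi_0\simeq1/z,\qquad t_0\simeq z^2/2 .
$$
At fixed height, $\partial_bE_w$ equals $J=s\tan\phi+y\,\Pi_w$, and differentiation gives $J'=y\,\partial_t\Pi_w$. For $b=B_0$ this implies $0<J'/J\le\partial_t\Pi_w/\Pi_w=O(t^{-5/2})$. So $J$ has a finite positive limit, and we define
$$
B_1^{-1}=J(\infty)=\int_{-\infty}^{\infty}y\,\partial_t\Pi_w\,dt. \tag{14}
$$
Moreover $y\le J/\Pi_w=O(z^3)$, so at fixed height $\partial_bt=-y\cot\phi=O(z^4)$.

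We now prove Eq. (2) by shooting outward from the center of a cavity. Let $z(r)$ solve
$$
z'=\tan\phi,\qquad(\sin\phi)'+\frac{n-1}{r}\sin\phi=\kappa-\Pi_\pi(z)+Q(r,z), \tag{15}
$$
with $\phi(0)=0$ and $z(0)=U_\theta(0)+b$. For an upper barrier, $Q$ is the field of the solid removed from this one cavity. For a lower barrier we add a constant $CR^{-3}$ that bounds the field of all other cavities on $r\le P/2$. Then $N[z]$ has the required sign on $r\le P/2$. All estimates below hold for both choices.

Let $X=(t,z)$ satisfy $|X|\le c_0R$ with $c_0$ small. If its distance from the side face of the wedge is at least $c|X|-C$, then
$$
|Q-Q_w|\le CR^{-1}(1+|X|)^{-2}. \tag{16}
$$
Indeed, at distance $\varrho$ from the rim point, the cavity and its tangent wedge differ only within $C\varrho^2/R$ of that face. The part of the difference with distances up to $\varrho$ has volume at most $C\varrho^4/R$. On the difference, the kernel is at most $C(1+|X|+\varrho)^{-6}$, and integration gives Eq. (16).

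The quantity $E=1-\cos\phi-w(z)-\kappa z$ is the first integral of the local theory [8,9]. Here it varies according to
$$
dE/dz=Q-(n-1)\sin\phi/r. \tag{17}
$$
Put $\varepsilon=\kappa^{2/3}\asymp R^{-2/3}$ and $b=B_0+\beta\varepsilon$ with $\beta$ fixed. We follow the solution through three ranges.

(i) *Across the cavity.* Write $z=U_\theta+b+v$, $\sin\phi=\kappa r/n-F$, and $\tau=1+|t|$. Then
$$
F=r^{1-n}\int_0^r r'^{\,n-1}(\Pi_\pi-Q)\,dr'.
$$
While $|v|\le1$, admissibility and Eq. (11) give $|\Pi_\pi-Q|\le C\tau^{-3}$. Hence $|F|\le C\tau^{-2}$ and $|v|\le C/\tau$. These bounds therefore hold for all $t\le-T$, with $T$ a large constant.

The wedge solution with the same $b$, written as $Y=t\tan\theta+b+v_w$ and $\sin\phi=\sin\theta-F_w$, obeys the same bounds. At $t=-cR$, with $c$ small, we thus have $F-F_w=O(R^{-2})$ and $v-v_w=O(R^{-1})$. From there to $t=-T$, Eq. (16) and $|U_\theta-t\tan\theta|\le Ct^2/R$ give
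$$
|(F-F_w)'|\le\frac C{R\tau^2}+\frac{C|v-v_w|}{\tau^4},\qquad
|(v-v_w)'|\le C|F-F_w|+\frac C{R\tau}.
$$
The running maximum $M$ of $|v-v_w|$ then obeys $M\le CR^{-1}\ln R+C\int^t\tau^{-3}M$. By Gronwall's inequality, the heights and slopes of the two solutions differ by $O(R^{-1}\ln R)=o(\varepsilon)$ at $t=-T$. This extends to any fixed $t$, since on bounded sets Eqs. (13) and (15) differ by $O(1/R)$.

(ii) *From a large fixed height $Z$ to the height $R^{1/4}$.* Let $K=1+|\beta|/B_1$. By (i), at $z=Z$ we have $E-E_0=\beta\varepsilon J|_{z=Z}+o(\varepsilon)$ and $|t-t_0|\le CK\varepsilon Z^4$. In this step $C$ is independent of $Z$.

While $|E-E_0|\le K\varepsilon$, we have $|\cos\phi-\cos\phi_0|\le2K\varepsilon\ll z^{-2}$. Hence $|\cot\phi-\cot\phi_0|\le CK\varepsilon z^3$. Since $dt/dz=\cot\phi$, it follows that $|t-t_0|\le CK\varepsilon z^4\ll t_0$. Equations (11), (16), and (17) now give
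$$
\Big|\frac{d(E-E_0)}{dz}\Big|\le\frac{CK\varepsilon}{z^4}+\frac C{Rz}.
$$
So $E-E_0$ changes by at most $CK\varepsilon Z^{-3}+o(\varepsilon)$, and for large $Z$ the assumed bound persists up to $z=R^{1/4}$. There $E_0=O(R^{-5/4})$. Letting $R\to\infty$ and then $Z\to\infty$, we obtain at this height
$$
E=[\beta/B_1+o(1)]\,\varepsilon. \tag{18}
$$

(iii) *Above the height $R^{1/4}$, while $z<l_\pi$ and $\phi>0$.* Here $t\ge cR^{1/2}$, so $Q=O(R^{-3/2})$. Since $d(1-\cos\phi)/dz\le Q$ and $l_\pi\asymp R^{1/3}$, the inclination stays $O(R^{-1/4})$. By Eq. (17), $E$ changes by $O(R^{-11/12})=o(\varepsilon)$, so Eq. (18) remains valid.

The function $w(z)+\kappa z$ attains its minimum $[\frac32+o(1)]\varepsilon$ at $z=l_\pi$. Suppose that $\beta>-\frac32B_1$. Then $1-\cos\phi\ge c\varepsilon$, and the solution reaches $l_\pi$ at $t=O(R^{2/3})\ll P/2-R$. We place a copy on every cavity and continue by the constant $l_\pi$. The kink is concave, so the result is an upper barrier.

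Suppose instead that $\beta<-\frac32B_1$. Then $w+\kappa z\ge-E$ forces $z\le(1-c)l_\pi$. Hence $\Pi_\pi-\kappa\ge c/R\gg Q$, and $\phi$ vanishes at $t=O(R^{3/4})$. We continue by the height reached there. On this flat part all cavities together reduce the field by only $O(R^{-3/2})$, so $\Pi>\kappa$. The result is a lower barrier.

At fixed $r/R<1$ each barrier equals $U_\theta+B_0+\beta\varepsilon+O(1/R)$. Since $\beta$ may be arbitrarily close to $-\frac32B_1$ on either side, Eqs. (2) and (3) follow. The proof also shows the origin of the violation. At equal $\theta$ the meniscus and the rim are the same in both geometries, but the film on the flat top responds to $\kappa$ rather than to $\kappa/n$.

For Eq. (4) we use the same construction with $b=\beta/\theta$ and fixed $\beta>0$. Now $\kappa\ll\theta^3$, that is, $\varepsilon\ll\theta^2$. The cavity wall lies below a fixed admissible arc, and hence below $-c|t|$. The curve $U_\theta+b$ therefore stays at a distance of at least $c(|t|+1/\theta)$ from the solid, with $c$ independent of $\theta$. As in (i), $F=O(\theta^2)$ and $v=O(\theta)$ up to the rim.

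Beyond the rim, $\int Q\,dt=O(\theta^2)$ while $\phi>0$ and $z<l_\pi$. Thus $\phi\le2\theta$, and $E$ changes by $O(\theta^3+\theta l_\pi/R)=o(\theta^2)$. Its value at the rim gives
$$
E=\tfrac12\theta^2\,[1-\beta^{-2}+o(1)].
$$
For $\beta>1$ the solution reaches $l_\pi$ at $t=O(l_\pi/\theta)=o(R)$. For $\beta<1$ it is confined to $z\asymp1/\theta$, where $\Pi_\pi\asymp\theta^3\gg\kappa$. It then becomes horizontal at $t\asymp\theta^{-2}=o(R)$, beyond which the cavities reduce the field by only $O(\theta^6)$. Continuing by constants gives the two barriers and proves Eq. (4).

Comparing Eqs. (2) and (4), with $R$ growing sufficiently fast as $\theta\to0$, gives $\theta B_0\to1$. To find $B_1$, fix a large $K$. For $t\le K/\theta$, the same distance estimate applied to Eq. (13) gives $Y=t\tan\theta+B_0+O(\theta)$, $s=O(\theta^3)$, and $y=1+O(\theta^2)$. At $t=K/\theta$, therefore,
$$
J=\theta^3[1+O(K^{-3})+o(1)].
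$$
For larger $t$ we have $\Pi_w\ge\Pi_\pi/2$ and $Y^2\le C(\theta^{-2}+t)$. Hence $J'/J\le C(\theta^{-3}+t^{3/2})t^{-4}$, whose integral is $O(K^{-3})+o(1)$. Letting $\theta\to0$ and then $K\to\infty$ gives $\theta^3B_1\to1$.

We turn to general patterns, for which we need an error bound for trial profiles. Let $\|\cdot\|$ be the maximum norm, let $\mathrm{osc}=\max-\min$, and let $G$ be the inverse of $-\nabla^2$ on periodic functions of zero mean. Suppose that $f=\Pi(\mathbf x,g(\mathbf x))-\kappa$ has zero mean and that $P\|f\|\le c$. Then
$$
\|l-g\|\le\mathrm{osc}(Gf-g)+CP^4\|f\|^3. \tag{19}
$$
To see this, solve $-\nabla\cdot[\nabla v/\sqrt{1+(\nabla v)^2}]=f$. The nonlinearity is cubic, so the inverse function theorem in the Sobolev space $W^{2,4}$ of the rescaled cell gives a solution with $\|v-Gf\|\le CP^4\|f\|^3$. The function $v+\max(g-v)$ lies above $g$, so it is an upper barrier because $\Pi$ decreases with $z$. Similarly, $v+\min(g-v)$ is a lower barrier. This proves Eq. (19).

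For $g=\ell$, Eq. (12) gives $0\le\Pi(\mathbf x,\ell)\le\Pi_\pi(\ell)\le\kappa/\Phi$. Hence
$$
\|l-\ell\|\le C\kappa P^2/\Phi\qquad\text{whenever }\kappa P\le c\,\Phi. \tag{20}
$$
These constants depend only on the shape of the lattice cell. The bound holds for cavities of any size, depth, and form.

Next we solve Eq. (5), which obeys the same comparison principle. Put $u_0=(\Phi/\lambda)^{1/3}$ and $v_1=G(\chi/\Phi-1)$ on the unit cell. Then $u_0+\lambda(v_1-\min v_1)$ is an upper barrier. For small $\lambda$, $u_0+\lambda(v_1-\max v_1)$ is a positive lower barrier.

For the remaining $\lambda\le\lambda_0$, let $\psi$ vanish on the rims and solve $-\nabla^2\psi=1$ elsewhere. Take the function equal to $\nu-\lambda_0\psi$ in the openings and to $\nu+\nu\tanh(K\psi/\nu)$ on $S$. By Hopf's lemma its kink is convex for large $K$. On $S$ its Laplacian is $O(1/\nu)$, while its inverse cube is at least $(2\nu)^{-3}$. For small $\nu$ it is therefore a lower barrier.

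Monotone iteration between the barriers gives a unique solution, with $u_\lambda\asymp u_0$ on $S$. Consequently $|\nabla^2u_\lambda|$ and $|\nabla u_\lambda|$ are $O(\lambda)$. Since $\langle\chi u_\lambda^{-3}\rangle=\lambda$, the solution takes the value $u_0$ somewhere. In the original units, define $m=(\Phi/\kappa)^{1/3}\ge c\sqrt P$ and $h=\sqrt P\,(u_\lambda-u_0)$. Then
$$
-\nabla^2h=\chi(m+h)^{-3}-\kappa,\qquad \|h\|+P\|\nabla h\|\le CP^2/m^3. \tag{21}
$$

Equation (6) asserts that $\|l-\ell-h\|\le CP/m^2$. For $m\ge c_1P$, with any fixed $c_1$, this follows from Eqs. (20) and (21). Assume therefore that $m\le c_1P$, with $c_1$ small.

Let $\xi(\mathbf x)$ be the distance to the nearest rim. Consider heights $z=m+\vartheta h+\zeta$ with $0\le\vartheta\le1$ and $|\zeta|/m$ small. On $S$ they satisfy $z\asymp m$. Their slope is $O(P^{-1/2})$, while the cavity walls lie below $-c\xi$. Points above $S$ are thus at least $c(m+\xi)$ away from the cavities, and points above the openings are at least that far from the solid. By Eq. (11), for $j=0,1$,
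$$
\Pi=\chi z^{-3}+\mathcal E,\qquad|\partial_z^j\mathcal E|\le C(m+\xi)^{-3-j}+Cm^{-5-j}. \tag{22}
$$
The lateral average of this bound is $O(P^{-1}m^{-2-j})$. Taking $\vartheta=0$ gives $|\ell-m|\le Cm^2/P$.

We now adjust the mean of $f$. The average $\langle\chi(m+\vartheta h+\zeta)^{-3}\rangle$ equals $\kappa$ at $\zeta=0$ for both $\vartheta=0$ and $\vartheta=1$. Its mixed derivative in $\vartheta$ and $\zeta$ is $O(\|h\|m^{-5})$. Setting $\zeta=\ell-m$ and using Eq. (22) with $j=1$, we get
$$
|\langle\Pi(\mathbf x,\ell+h)\rangle-\kappa|=|\langle\Pi(\mathbf x,\ell+h)-\Pi(\mathbf x,\ell)\rangle|\le\frac{C\|h\|}{Pm^3}\le\frac{CP}{m^6}.
$$
For small $c_1$, Eq. (22) also gives $-\partial_\zeta\langle\Pi\rangle\ge cm^{-4}$. Hence there is a constant $k=O(P/m^2)$ for which $g=\ell+h+k$ has $\langle f\rangle=0$.

For this trial profile $\|f\|\le Cm^{-3}$, and Eqs. (21) and (22) give
$$
|f+\nabla^2h|\le C(m+\xi)^{-3}+C/(Pm^2).
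$$
The kernel of $G$ has only a logarithmic singularity. Its absolute integral is $O(P^2)$ over the cell, and $O(P)$ along each curve of constant $\xi\le cP$. Integrating over $\xi$ gives $\mathrm{osc}(Gf-h)\le CP/m^2$. The last term of Eq. (19) is $O(P^4/m^9)$, which is smaller. This proves Eq. (6).

It remains to deduce Eq. (7). If $\lambda\to0$, then $\|h\|/m=O(\lambda^{4/3})$, so $l=\ell+o(m)$. We have seen that $\ell/m\to1$ if $m/P\to0$. If instead $m\ge cP$, the inequality $\langle\Pi\rangle\ge\Phi\Pi_\pi(z)+(1-\Phi)\Pi_\pi(z+D)$ keeps $\ell/m$ away from 1.

The law also fails if $\lambda$ does not tend to zero. In the openings $\nabla^2u_\lambda=\lambda$, so $\mathrm{osc}\,u_\lambda\ge c\lambda$. For $\lambda\asymp1$ the corrugation of the film is therefore comparable to $m$. Since $u_\lambda\le\lambda^{-1/3}$ by comparison, for large fixed $\lambda$ the film dips below $z=0$. By monotonicity in $\kappa$ it does so for all larger $\lambda$. This proves Eq. (7).

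These results shed light on two numerical findings of Refs. [5,6], whose parameters [6] give $a\approx0.60\sigma$. The first is the apparent absence of an effective planar regime for parabolic cavities. For $\sigma^2/D\ll m\ll D$ and $m\gg\sigma$, Eq. (12) gives the following leading geometric contributions to $\ell/m-1$:
$$
\frac{1-\Phi}{3\Phi}\Big(\frac mD\Big)^3\quad\text{(vertical walls)},\qquad
\frac{1-\Phi}{6\Phi}\,\frac mD\quad\text{(parabolic pits)}.
$$
For $\Phi=1/4$ and $m=D/5$ these are about 1% and 10%. Parabolic pits thus approach the same law much more slowly.

The second is the exponent $\delta$, which by Eq. (2) cannot persist for large cavities. As an estimate of its origin, we use the known Kelvin–Derjaguin condition for filling a slit, $\kappa(R-\frac32l_\pi)=1$ (see, e.g., Ref. [12]). Between $R=50\sigma$ and $R=245\sigma$ it gives an effective exponent $\delta\approx0.033$, close to the fitted value.

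To conclude, we have obtained the asymptotic wetting film on large sculptured substrates between the end of filling and coexistence. Pits and grooves are covariant to submolecular accuracy, and the film on the flat top breaks the covariance at order $R^{-2/3}$. The film at the rim then grows as $\Delta\mu^{-1}$ until, at $\Delta\mu\sim P^{-3/2}$, it reaches the scale $\sqrt{aP}$. There the leading profile depends only on the top view of the pattern, through Eq. (5), and the effective planar regime follows for sloping and vertical walls alike. These statements concern the mean-field model of Eq. (8). Packing effects, which can make the transitions in molecularly narrow grooves first order [12], lie outside it.
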